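\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathscr D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\ts}{\widetilde\sigma}

\begin{document}
\title[Martingale multipliers with prescribed coefficients]{Optimal weighted bounds for martingale multipliers with prescribed coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

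\begin{abstract}
Thiele, Treil and Volberg proved that, for any reference measure, a martingale multiplier with coefficients bounded by $1$ has norm at most $C[w]_{A_2}$ in $L^2(w)$. We replace this by the best bound that can be deduced from the coefficients. For every $1<p<\infty$, $Q\ge1$ and bounded set $\Sigma$ of sequences, we find the largest $L^p(w)$ norm, over all filtrations and all weights with $[w]_{A_p}\le Q$, of a multiplier whose coefficients along each branch form a sequence from $\Sigma$. The answer is exact up to constants depending only on $p$, and is a functional of majorizing measure type. For coefficients of bounded $r$-variation, the growth in $L^2(w)$ is $Q^{1/2}$ if $r<2$, $(Q\log Q)^{1/2}$ if $r=2$, and $Q^{1-1/r}$ if $r>2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $w$ be a martingale $A_2$ weight over a reference measure that need not be doubling. Partial sums of the martingale differences have norm at most $2[w]_{A_2}^{1/2}$ in $L^2(w)$, while a martingale multiplier with coefficients bounded by $1$ has norm at most $C[w]_{A_2}$. The second estimate is the main theorem of Thiele, Treil and Volberg \cite{TTV}. For the dyadic lattice with Lebesgue measure it is due to Wittwer \cite{Wi}, and the first power cannot be lowered for the class of all multipliers.

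Lacey \cite{La} reproved the theorem by sparse domination, and Domelevo and Petermichl \cite{DP} extended it to continuous time. Mixed $A_p$--$A_\infty$ estimates on filtered spaces are given in \cite{CZZ,GL}. In all these bounds the multiplier enters only through the supremum of its coefficients. The testing theorems of \cite{NTV} and \cite[Section 8]{TTV} do treat individual multipliers, but for a fixed pair of weights. They do not say where between $[w]_{A_2}^{1/2}$ and $[w]_{A_2}$ the growth of a given multiplier lies.

In this paper we determine that growth, for all $p$ and all values of the characteristic. As in \cite{TTV}, the estimates are uniform over all atomic filtrations. Along each branch of the filtration the coefficients form a sequence, which we call a trajectory. Theorem \ref{t:main} bounds the norm by a functional of the set of trajectories, and shows that for every such set the bound is attained up to a constant. The linear estimate corresponds to one particular choice of the parameter in the formula.

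For a multiplier that is constant on each generation, the functional resembles the majorizing measure functional of Fernique and Talagrand \cite{Ta}. It also yields an analogue of Dudley's entropy integral in terms of jump counts. This last upper bound could also be derived from the mixed estimates, by splitting the coefficients according to the size of their jumps as in \cite{CRS}. It is optimal among bounds by jump counts, but for $2$-variation it loses a factor $(\log Q)^{1/2}$, which the main theorem recovers.

The upper bound uses a Bellman function of Burkholder's type \cite{Bu}, the good-$\lambda$ method of Burkholder and Gundy \cite{BG}, and Hyt\"onen's version \cite{Hy} of the testing argument of \cite{LSU}. Small oscillations are handled by the known linear estimate. For the lower bound we build weights from the Lagrange multipliers of a convex problem.

The filtrations in the lower bound are non-homogeneous. We do not claim optimality for a filtration fixed in advance, such as the dyadic lattice with Lebesgue measure, and we do not compute numerical constants.

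\section{Setup}
\subsection{Multipliers and trajectories}
Let $(\mathcal X,\fS,\nu)$ be a $\sigma$-finite measure space with a filtration $\fS_n$. Each $\fS_n$ is generated by a countable partition $\cD_n$ into atoms of finite positive measure. We write $\La f\Ra_I$ for the $\nu$-average over $I$, $\E_n$ for the conditional expectation, and $\Delta_n=\E_n-\E_{n-1}$. Integrals are taken against $\nu$, and $w(E)=\int_Ew$. For $1<p<\infty$ put
\[
u=w^{1-p'},\qquad [w]_{A_p}=\sup_n\sup_{I\in\cD_n}\La w\Ra_I\La u\Ra_I^{p-1}.
\]
For $Q\ge1$ we use throughout the notation
\[
q=\min(p,p'),\qquad M=Q^{\max(1,p'-1)}=Q^{1/p}M^{1/q}.
\]
Constants, including those in $\asymp$, depend only on $p$ unless we say otherwise.

A \emph{martingale multiplier} is an operator
\[
T_\sigma=\sum_{n=1}^N\sigma_n\Delta_{n+1},
\]
where $\sigma_n$ is bounded, real and $\fS_n$-measurable. We set $\sigma_0=0$. Taking $\sigma_n=\sigma_I$ on $I\in\cD_n$ gives the partial sums of the operators $\sum\sigma_I\Delta_I$ of \cite{TTV}. Since no constant will depend on $N$, finite sums suffice.

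H\"older's inequality gives $\|\E_n\|_{L^p(w)}\le[w]_{A_p}^{1/p}$. We also use the following result; see \cite[Theorem 3.1 and the remark after it]{TTV} and \cite{La}:
\begin{equation}\label{linear}
\|T_\sigma\|_{L^p(w)}\le CM\max_n\|\sigma_n\|_\infty\qquad\text{if }[w]_{A_p}\le Q.
\end{equation}

The \emph{trajectories} of $\sigma$ are the sequences $(\sigma_1(x),\dots,\sigma_N(x))$, $x\in\mathcal X$. For a nonempty bounded set $\Sigma\subset\R^N$ let
\[
\Phi_p(\Sigma,Q)=\sup\|T_\sigma\|_{L^p(w)}.
\]
The supremum is over all filtered spaces, all $\sigma$ with trajectories in $\Sigma$, and all $w$ with $[w]_{A_p}\le Q$. For $\alpha\in\Sigma$ we put $\alpha_0=0$, and we write $\|\Sigma\|=\sup_{\alpha\in\Sigma}\max_n|\alpha_n|$.

\subsection{Clocks}
The initial segments of the members of $\Sigma$ form a tree $\cT$, whose root $o$ is the empty segment. We write $\xi\preceq\eta$ if $\eta$ extends $\xi$, $|\xi|$ for the length of $\xi$, and $s_\xi$ for its last entry, with $s_o=0$.

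Fix $\delta>0$ and a node $\xi$, and put $\lambda_\eta=|s_\eta-s_\xi|$. Follow any branch away from $\xi$. The first \emph{record} is the first node $\eta$ with $\lambda_\eta>\delta$. After a record $\eta$, the next record is the first node $\zeta$ with $\lambda_\zeta>2\lambda_\eta$. Let $\cR(\xi)$ be the set of records on all branches.

\begin{df}
A nondecreasing function $t\colon\cT\to[0,L]$ is a \emph{$(p,\delta)$-clock of length $L$} if for every node $\xi$ there are numbers $\ell_\eta>0$, $\eta\in\cR(\xi)$, such that for all $\eta\in\cR(\xi)$
\begin{equation}\label{clock}
\sum_{\zeta\in\cR(\xi),\ \zeta\preceq\eta}\ell_\zeta\le t(\eta)-t(\xi),\qquad
\sum_{\zeta\in\cR(\xi),\ \zeta\preceq\eta}\lambda_\zeta^{p'}\ell_\zeta^{1-p'}\le1 .
\end{equation}
We denote by $\gamma_p(\Sigma,\delta)$ the infimum of $L^{1/p}$ over all such clocks.
\end{df}

The numbers $\ell_\eta$ may depend on $\xi$. By \eqref{clock},
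\begin{equation}\label{single}
\lambda_\eta^p\le\ell_\eta\le t(\eta)-t(\xi)\le L .
\end{equation}
If the second sum in \eqref{clock} is only bounded by $A$, then multiplying $t$ and $\ell$ by $A^{p-1}$ gives
\begin{equation}\label{scale}
\gamma_p(\Sigma,\delta)\le L^{1/p}A^{1/p'}.
\end{equation}

\section{Main result}
\begin{thm}\label{t:main}
For all $1<p<\infty$, $Q\ge1$, $N\ge1$ and nonempty bounded $\Sigma\subset\R^N$,
\begin{equation}\label{main}
\Phi_p(\Sigma,Q)\asymp\inf_{\delta>0}\Bigl(\delta M+Q^{1/p}\gamma_q(\Sigma,\delta)\Bigr).
\end{equation}
\end{thm}

If $\delta\ge2\|\Sigma\|$ there are no records, so $\gamma_q=0$ and we get \eqref{linear}. To estimate a given multiplier, take for $\Sigma$ its set of trajectories.

A single sequence $\alpha$ corresponds to the operator $\sum\alpha_n\Delta_{n+1}$. For $0\le m<N$ let $U_m(\lambda)=\{m+1,\dots,n\}$, where $n>m$ is the first index with $|\alpha_n-\alpha_m|>\lambda$. When there is no such index, the integrand below is taken to be zero.

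\begin{cor}\label{c:time}
With $\mu$ ranging over probability measures on $\{1,\dots,N\}$,
\[
\Phi_p(\{\alpha\},Q)\asymp\inf_{\delta,\mu}\biggl[\delta M+Q^{1/p}\max_m\biggl(\int_\delta^\infty\Bigl(\frac{\lambda}{\mu(U_m(\lambda))}\Bigr)^{q'-1}d\lambda\biggr)^{1/q'}\biggr].
\]
\end{cor}

Let $J_\lambda=J_\lambda(\Sigma)$ be the largest $k$ for which some $\alpha\in\Sigma$ has indices $0\le m_1<n_1\le m_2<\dots\le m_k<n_k\le N$ with $|\alpha_{n_i}-\alpha_{m_i}|>\lambda$ for all $i$.

\begin{cor}\label{c:jump}
We have
\[
\Phi_p(\Sigma,Q)\le CQ^{1/p}\int_0^\infty\min(J_\lambda,M)^{1/q}\,d\lambda .
\]
Conversely, given $Q$ and a nonincreasing $\varphi\colon(0,\infty)\to\{0,1,2,\dots\}$ with bounded support, there is a set $\Sigma$ with $J_\lambda(\Sigma)\le16\varphi(\lambda)$ for all $\lambda$ and
\[
\Phi_p(\Sigma,Q)\ge cQ^{1/p}\int_0^\infty\min(\varphi(\lambda),M)^{1/q}\,d\lambda .
\]
\end{cor}

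\begin{cor}\label{c:var}
Let $1\le r<\infty$, and let $\Sigma_r^N$ consist of all $\alpha\in\R^N$ with $\sum_i|\alpha_{n_i}-\alpha_{n_{i-1}}|^r\le1$ whenever $0\le n_0<n_1<\cdots\le N$. Then, with constants depending on $p$ and $r$,
\[
\sup_N\Phi_p(\Sigma_r^N,Q)\asymp
\begin{cases}
Q^{1/p},&r<q,\\
Q^{1/p}(\log eQ)^{1/q'},&r=q,\\
Q^{1/p}M^{1/q-1/r},&r>q.
\end{cases}
\]
\end{cor}

\section{Proof of the main result}
\subsection{First reductions}
We have $\|T_\sigma\|_{L^p(w)}=\|T_\sigma\|_{L^{p'}(u)}$ and $[u]_{A_{p'}}=[w]_{A_p}^{p'-1}$. The substitution $(p,Q)\mapsto(p',Q^{p'-1})$ therefore preserves $\Phi$, and it also preserves $q$, $M$ and $Q^{1/p}$. So in this section we assume $p\le2$. Then
\[
q=p,\qquad M=Q^{p'-1},\qquad QM=M^p.
\]
We also assume $\|\Sigma\|>0$.

Let $\Psi(Q)$ be the right side of \eqref{main}. For the lower bound it suffices to find $C_0=C_0(p)\ge1$ such that
\begin{equation}\label{lower}
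\Psi(Q)\le C\,\Phi_p(\Sigma,C_0Q)\qquad\text{for all }Q\ge1.
\end{equation}
Indeed, $\Psi(C_0Q)\le C\Psi(Q)$. In the remaining range $Q\le C_0$ we have $\Psi(Q)\le C\|\Sigma\|$, while $w=1$ gives $\Phi_p(\Sigma,Q)\ge\|\Sigma\|$.

Finally,
\begin{equation}\label{compare}
\gamma_{p'}(\Sigma,\delta)\le C\gamma_p(\Sigma,\delta).
\end{equation}
To see this for $p<2$, take a $(p,\delta)$-clock of length $L$. Record sizes at least double along a branch, so \eqref{single} gives
\[
\sum\lambda_\zeta^p\ell_\zeta^{1-p}\le\sum\lambda_\zeta^{p(2-p)}\le CL^{2-p}
\]
along each branch. Now apply \eqref{scale} with the exponent $p'$.

\subsection{Reduction of the upper bound to a testing condition}
Given $\sigma$ and $\delta$, define the \emph{change times} by $k_0=0$ and
\[
k_{i+1}=\min\{n>k_i:|\sigma_n-\sigma_{k_i}|>\delta\}.
\]
Put $\ts_n=\sigma_{k_i}$ for $k_i\le n<k_{i+1}$, and $\beta_n=\ts_n-\ts_{n-1}$. These sequences are adapted, and $|\sigma_n-\ts_n|\le\delta$. Summation by parts gives
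\begin{equation}\label{split}
T_\sigma=T_{\sigma-\ts}+\ts_N\E_{N+1}-\sum_{n=1}^N\beta_n\E_n .
\end{equation}

\begin{df}
A bounded adapted sequence $\beta$ satisfies the \emph{$p$-testing condition with constant $B$} if the following holds. Let $I\in\cD_m$, $1\le m\le N$, and let $h,w\ge0$ be integrable on $I$. Let $(x_n)_{n=m}^N$ be a supermartingale on $I$ with $0\le x_n\le\E_nh$ and $x_n^{p-1}\E_nw\le K$. Then
\[
\int_I\max_{m\le n\le N}\Bigl|\sum_{k=m}^n\beta_kx_k\Bigr|^pw\le B^pK\int_Ih .
\]
\end{df}

The next two lemmas hold for all $1<p<\infty$. They are proved in Sections \ref{s:bell} and \ref{s:T1}.

\begin{lm}\label{l:test}
If the trajectories of $\sigma$ lie in $\Sigma$, and $\Sigma$ has a $(p,\delta)$-clock of length $L$, then $\beta_n=\ts_n-\ts_{n-1}$ satisfies the $p$-testing condition with constant $CL^{1/p}$.
\end{lm}

\begin{lm}\label{l:T1}
If $\beta$ satisfies the $p$-testing and $p'$-testing conditions with constant $B$, then $\|\sum\beta_n\E_n\|_{L^p(w)}\le CB[w]_{A_p}^{1/p}$.
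\end{lm}

Let $[w]_{A_p}\le Q$. The first term in \eqref{split} has norm at most $C\delta M$ by \eqref{linear}. If $\ts_N\ne0$, then $|\ts_N|\le2\lambda_\eta$ for some $\eta\in\cR(o)$. So by \eqref{single} the second term has norm at most $2Q^{1/p}\gamma_p(\Sigma,\delta)$. The third has norm at most $CQ^{1/p}\gamma_p(\Sigma,\delta)$, by the two lemmas and \eqref{compare}. This proves the upper bound in \eqref{main}.

\subsection{Reduction of the lower bound to a construction of weights}
A \emph{strategy} is a finite set of nodes, called states, that contains $o$. Each state $\xi$ is either declared terminal, or carries a nonempty set $\cS_\xi$ of states $\eta\succ\xi$ and two probability measures $a,b$ on $\cS_\xi$. For $\eta\in\cS_\xi$ we use the following notation:
\begin{itemize}
\item $\hat\eta$ is the last element of $\cS_\xi\cup\{\xi\}$ strictly before $\eta$;
\item $k(\eta)$ is the number of elements of $\cS_\xi$ strictly before $\eta$;
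\item $a_\eta$ is the mass of $\eta$, and $a[\eta]=\sum_{\zeta\succeq\eta}a_\zeta$; the same goes for $b$.
\end{itemize}
The \emph{gain} and the \emph{value} of a non-terminal state are
\[
g(\xi)=\Bigl|\sum_{\eta\in\cS_\xi}(s_\eta-s_{\hat\eta})\,a[\eta]^{1/p'}b[\eta]^{1/p}\Bigr|,\qquad
\Gamma(\xi)=g(\xi)^p+\sum_{\eta\in\cS_\xi}b_\eta\Gamma(\eta),
\]
and $\Gamma=0$ at terminal states. A move from $\xi$ to $\eta\in\cS_\xi$ has \emph{cost} $2^{k(\eta)}$. Let $c(\xi)$ be the largest total cost of a succession of moves starting at $\xi$. The following lemma is proved in Section \ref{s:weights}.

\begin{lm}\label{l:build}
If a strategy satisfies $c(o)\le HM$, then $\Phi_p(\Sigma,C_HQ)^p\ge Q\,\Gamma(o)$, where $C_H\ge1$ depends only on $p$ and $H$.
\end{lm}

Take $H=2\sum_{j\ge0}2^{j(1-p)}$, $C_0=C_H$ and $\Phi=\Phi_p(\Sigma,C_0Q)$. We derive \eqref{lower} from the lemma.

\subsubsection{The choice of $\delta$}
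Suppose that $\alpha\in\Sigma$ has $k\le M$ jumps larger than $\lambda$. Move from $o$ through the endpoints of these jumps, with each $\cS_\xi$ a single node. Then $c(o)\le2k$ and $\Gamma(o)\ge k\lambda^p$. Hence
\begin{equation}\label{sud}
\Phi^p\ge Q\lambda^p\min(J_\lambda,\lfloor M\rfloor).
\end{equation}
Define $\delta$ by $\delta^p=4\Phi^p/(QM)$. Then $\delta M=4^{1/p}\Phi$, and \eqref{sud} gives
\begin{equation}\label{few}
J_\lambda\le M(\delta/\lambda)^p\qquad(\lambda\ge\delta).
\end{equation}
It remains to find a $(p,\delta)$-clock of length $L=4^p\Phi^p/Q$.

It is enough to do this, with the same $\delta$ and $L$, for each finite subset of $\Sigma$. Indeed, the unknowns lie in the compact intervals $[0,L]$ and $[\delta^p,L]$, and each condition on them is closed and involves finitely many of them. So Tychonoff's theorem applies. From now on $\cT$ is the tree of such a finite subset.

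\subsubsection{A clock}
We define $V$ on $\cT$ by recursion from the leaves. If $\cR(\xi)$ is empty, put $V^*(\xi)=0$. Otherwise let $V^*(\xi)$ be the least $v$ for which there are $\ell_\zeta>0$, $\zeta\in\cR(\xi)$, with
\begin{equation}\label{program}
\sum_{\zeta\preceq\eta}\ell_\zeta\le v-V(\eta),\qquad
\sum_{\zeta\preceq\eta}\lambda_\zeta^{p'}\ell_\zeta^{1-p'}\le1\qquad(\eta\in\cR(\xi)).
\end{equation}
The minimum exists because $\ell_\zeta\ge\lambda_\zeta^p$. Let $V(\xi)$ be the largest of $V^*(\xi)$ and the numbers $V(\eta)$, $\eta\succ\xi$. Then $t=V(o)-V$ is a $(p,\delta)$-clock of length $V(o)$. We must show that $V(o)\le L$.

\subsubsection{A strategy}
Every node is a state, and those with $V=0$ are terminal. At every other node we shall arrange that
\begin{equation}\label{gain}
g(\xi)^p\ge4^{-p}\sum_{\eta\in\cS_\xi}b_\eta\bigl(V(\xi)-V(\eta)\bigr).
\end{equation}

If $V(\xi)>V^*(\xi)$, there is $\eta\succ\xi$ with $V^*(\eta)=V(\eta)=V(\xi)$. Put $\cS_\xi=\{\eta\}$ and call this move \emph{idle}. Then \eqref{gain} is trivial.

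Let now $V(\xi)=V^*(\xi)>0$. The problem \eqref{program} is convex and strictly feasible. It therefore has Lagrange multipliers $b_\eta\ge0$ and $a'_\eta\ge0$ for its two families of constraints. Differentiating the Lagrangian in $v$ and in $\ell_\zeta$ gives
\[
\sum b_\eta=1,\qquad b[\zeta]=(p'-1)\,a'[\zeta]\,(\lambda_\zeta/\ell_\zeta)^{p'}.
\]
By complementary slackness,
\[
E:=\sum b_\eta\bigl(V(\xi)-V(\eta)\bigr)=\sum\ell_\zeta b[\zeta]=(p'-1)\sum a'_\eta .
\]
Thus $E>0$, and $a=(p'-1)a'/E$ is a probability measure. Moreover,
\[
\sum_{\zeta\in\cR(\xi)}\lambda_\zeta\,a[\zeta]^{1/p'}b[\zeta]^{1/p}=E^{-1/p'}\sum\ell_\zeta b[\zeta]=E^{1/p}.
\]

Divide the records into two classes by the sign of $s_\zeta-s_\xi$, and let $\cS_\xi$ be a class carrying at least half of this sum. Move the masses $a_\eta,b_\eta$ of each record to the last element of $\cS_\xi$ at or before it, and discard them if there is none. This preserves $a[\zeta]$ and $b[\zeta]$ for $\zeta\in\cS_\xi$. It does not increase $\sum b_\eta(V(\xi)-V(\eta))$, since $V$ is nonincreasing.

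On $\cS_\xi$ the differences $s_\eta-s_{\hat\eta}$ have one sign and size at least $\lambda_\eta/2$. So $g(\xi)\ge E^{1/p}/4$, which gives \eqref{gain}. Finally, normalize $a$ and $b$. This preserves \eqref{gain}, because both sides are homogeneous of degree one in $b$, and normalizing $a$ can only increase $g$.

By \eqref{gain} and induction, $\Gamma\ge4^{-p}V$. A non-idle move of cost $2^j$ changes $s$ by more than $2^j\delta$. An idle move costs $1$ and leads to a state whose moves are non-idle. Hence, by \eqref{few},
\[
c(o)\le2\sum_{j\ge0}2^jJ_{2^j\delta}\le HM .
\]
Lemma \ref{l:build} now gives $V(o)\le L$. This proves \eqref{lower}, and Theorem \ref{t:main} is reduced to Lemmas \ref{l:test}, \ref{l:T1} and \ref{l:build}.

\section{A Bellman function and the proof of the testing condition}\label{s:bell}
\begin{lm}\label{l:bell}
Let $I\in\cD_m$, and let $(x_n)_{n=m}^N$ be a nonnegative supermartingale on $I$ with $x_n^{p-1}\E_nw\le K$. Let $y_m=0$ and $y_{n+1}-y_n=e_n(x_{n+1}-x_n)$, where $e_n$ is adapted and $|e_n|\le1$. Then $Z=\max_n(x_n+|y_n|)$ satisfies
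\[
\int_IZw\le C\Bigl(K\int_Ix_m\Bigr)^{1/p}w(I)^{1/p'}.
\]
\end{lm}
\begin{proof}
Fix $z>0$. Let $\tau$ be the first $n$ with $y_n+(2p-1)x_n\ge z$, or $\infty$ if there is none, and put
\[
\mathcal B(x,y)=x\,(z-y+x)^{-p}.
\]
We claim that $\mathcal B(x_n,y_n)$, stopped at $\tau$, is a supermartingale.

Consider an atom at a time $n<\tau$. Put $\kappa=1-e_n\in[0,2]$ and $d=z-y_n+x_n-\kappa x_n$. Then
\[
d>(2p-\kappa)x_n\ge(p-1)\kappa x_n ,
\]
and $\mathcal B(x_j,y_j)=\psi(x_j)$ for $j=n,n+1$, where $\psi(x)=x(d+\kappa x)^{-p}$. We have
\[
\psi'(x)=(d+\kappa x)^{-p-1}\bigl(d-(p-1)\kappa x\bigr).
\]
So $\psi$ is increasing and concave while $(p-1)\kappa x<d$, and decreasing afterwards. Its tangent at $x_n$ thus has positive slope and lies above $\psi$ on $[0,\infty)$. This proves the claim.

On $\{\tau<\infty\}$ we have $0<z-y_\tau+x_\tau\le2px_\tau$, and so
\[
\E_\tau w\le Kx_\tau^{1-p}\le(2p)^pK\,\mathcal B(x_\tau,y_\tau).
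\]
Hence $w(\tau<\infty)\le(2p)^pKz^{-p}\int_Ix_m$. Applying this also to $-y$, we get
\[
w(Z\ge z)\le\min\Bigl(w(I),\ 2(2p)^pKz^{-p}\int_Ix_m\Bigr).
\]
Integration in $z$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:test}]
Write $\xi_n=(\sigma_1,\dots,\sigma_n)$ and $t_n=t(\xi_n)$. On $I$ put
\[
R_n=\sum_{k=m}^n\beta_kx_k,\qquad R^*=\max_n|R_n|,\qquad D=\max_n|\beta_nx_n|.
\]
If $k<k'$ are consecutive change times, then $\xi_{k'}$ is a first record of $\xi_k$. By \eqref{single}, $|\beta_{k'}|^p\le t_{k'}-t_k$. Thus $\sum|\beta_n|^p\le L$, and
\begin{equation}\label{D}
\int_ID^pw\le\sum_n\int_I|\beta_n|^px_n^p\,\E_nw\le K\int_Ih\sum_n|\beta_n|^p\le KL\int_Ih .
\end{equation}

For $z>0$ let $\theta(z)$ be the first $n$ with $|R_n|>z$, or $N$ if there is none. Write $\theta=\theta(z)$, $\theta'=\theta(4z)$ and $\Omega=\{R^*>z\}$. On $\Omega$ we have $\beta_\theta\ne0$, so $\theta$ is a change time.

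Let $\rho_1<\rho_2<\cdots$ be the times at which the trajectory passes through records of $\xi_\theta$, with the value $\infty$ once there are no more. Let $\lambda_j,\ell_j$ be the corresponding numbers in \eqref{clock}. The $\rho_j$ are stopping times. The numbers $\lambda_j,\ell_j$ and the set $\Omega_j=\Omega\cap\{\rho_j\le\theta'\}$ are determined at time $\rho_j$. Moreover,
\[
\beta_n=0\quad(\theta<n<\rho_1),\qquad
|\ts_n-\ts_\theta|\le2\lambda_j\quad(\theta\le n<\rho_{j+1}).
\]

Put $e_n=(\ts_n-\ts_\theta)/(2\lambda_j)$ for $\rho_j-1\le n<\rho_{j+1}$, and $e_n=0$ for later $n$. For $\rho_j\le n<\rho_{j+1}$,
\[
\sum_{k=\rho_j}^n\beta_kx_k=2\lambda_j\Bigl(e_nx_n-e_{\rho_j-1}x_{\rho_j}-\sum_{k=\rho_j}^{n-1}e_k(x_{k+1}-x_k)\Bigr).
\]
This is at most $4\lambda_jZ_j$ in absolute value, where $Z_j$ is the function of Lemma \ref{l:bell} started at time $\rho_j$.

Apply that lemma on each atom of $\Omega_j$ at time $\rho_j$, and use $x_n\le\E_nh$. Summing over the atoms and over $j$ by H\"older's inequality, and then using \eqref{clock}, we obtain
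\begin{align*}
\int_\Omega|R_{\theta'}-R_\theta|\,w
&\le C\Bigl(K\int_Ih\sum_j\ell_j\1_{\Omega_j}\Bigr)^{1/p}
\Bigl(\int_Iw\sum_j\lambda_j^{p'}\ell_j^{1-p'}\1_{\Omega_j}\Bigr)^{1/p'}\\
&\le C\Bigl(K\int_Ih\,(t_{\theta'}-t_\theta)\Bigr)^{1/p}w(\Omega)^{1/p'}.
\end{align*}
If $R^*>4z$ and $D\le z$, then $|R_{\theta'}-R_\theta|>2z$. Therefore
\begin{multline*}
z^pw(R^*>4z)\le z^pw(D>z)\\
+C\Bigl(K\int_Ih\,(t_{\theta(4z)}-t_{\theta(z)})\Bigr)^{1/p}\bigl(z^pw(R^*>z)\bigr)^{1/p'}.
\end{multline*}

Sum over $z=4^i$, $i\in\mathbb Z$. The clock increments telescope to at most $L$. By \eqref{D} and H\"older's inequality, $S=\sum_i4^{ip}w(R^*>4^i)$ satisfies
\[
S\le CKL\int_Ih+C\Bigl(KL\int_Ih\Bigr)^{1/p}S^{1/p'}.
\]
Since $R^*\le ND$, the sum $S$ is finite. Hence $\int_I(R^*)^pw\le CS\le CKL\int_Ih$.
\end{proof}

\section{Construction of the weights}\label{s:weights}
In this section we prove Lemma \ref{l:build}. Recall that $M=Q^{p'-1}$. Since $\Gamma(o)$ is continuous in the measures $a,b$, and $c(o)$ does not depend on them, we may assume that all masses $a_\eta,b_\eta$ are positive.

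A \emph{block of type $\xi$}, where $|\xi|=m$, consists of the following data:
\begin{itemize}
\item a finite measure space with a filtration $\fS_{m+1}\subset\dots\subset\fS_{N+1}$;
\item adapted $\sigma_{m+1},\dots,\sigma_N$ that continue $\xi$, at every point, to a member of $\Sigma$;
\item functions $f\ge0$ and $w>0$ with $\int f=\int f^pw=1$.
\end{itemize}
The algebra $\fS_{m+1}$ need not be trivial. With a block we associate the function
\[
Y=s_\xi\E_{m+1}f+\sum_{n=m+1}^N\sigma_n\Delta_{n+1}f .
\]
For each state $\xi$ reachable from $o$ we construct blocks with
\begin{equation}\label{block}
[w]_{A_p}\le C_HQ,\qquad\int u\le1+\frac{2c(\xi)}M,\qquad\int|Y|^pw\ge Q\,\Gamma(\xi)-o(1),
\end{equation}
where $o(1)$ can be made arbitrarily small. For $\xi=o$ we have $Y=T_\sigma f$, so this proves the lemma.

For a terminal state take one point of mass $1$ with $f=w=1$. Otherwise, assume that blocks of all types $\eta\in\cS_\xi$ have been constructed, with functions $f_\eta,w_\eta,u_\eta,Y_\eta$.

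\subsection{The block}
To each $\eta\in\cS_\xi$ we assign a set $S_\eta$ with
\[
\nu(S_\eta)=a[\eta]^{1/p}b[\eta]^{1/p'}.
\]
The space is the disjoint union of the $S_\eta$ with $\hat\eta=\xi$. The set $S_\eta$ is an atom at the times $|\hat\eta|+1,\dots,|\eta|$, and during these times the coefficients on it are the entries of $\eta$. At time $|\eta|+1$ it splits into three kinds of pieces.
\begin{enumerate}
\item The sets $S_\zeta$ with $\hat\zeta=\eta$. By H\"older's inequality their total measure is strictly less than $\nu(S_\eta)$.
\item The initial atoms of a copy of the block of type $\eta$. In this copy the measure is multiplied by a small $\e>0$, and
\[
f=(b_\eta/\e)f_\eta,\qquad w=(b_\eta/\e)^{1-p}w_\eta .
\]
\item The remainder $Z_\eta$, which never splits again. On it the coefficients follow any continuation of $\eta$ in $\Sigma$, $f=0$, and $w$ is the constant determined by
\[
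w(Z_\eta)=Q\bigl(a_\eta+2^{-(p-1)k(\eta)}a[\eta]\bigr).
\]
\end{enumerate}
Over the copy in (2) we have $\int f=\int f^pw=b_\eta$ and $\int u=b_\eta\int u_\eta$, while $\int w\to0$ as $\e\to0$. In particular, the new block satisfies $\int f=\int f^pw=1$.

\subsection{The $A_p$ condition}
On the sets $Z_\eta$ the weight is constant, and inside the copies the condition holds by scale invariance. It remains to consider the atoms $S_\eta$.

Nodes $\zeta\in\cS_\xi$ with the same $k(\zeta)$ have disjoint sets of descendants. Hence $w(S_\eta)\le CQ\,a[\eta]$ for small $\e$. Next,
\[
u(Z_\zeta)=\nu(Z_\zeta)^{p'}w(Z_\zeta)^{1-p'}\le2^{k(\zeta)}b[\zeta]/M .
\]
Summing a geometric series along each branch, and using $c(\zeta)+2^{k(\zeta)}\le c(\xi)$, we get
\[
u(S_\eta)\le\sum_{\zeta\succeq\eta}b_\zeta\Bigl(1+\frac{2c(\zeta)+2^{k(\zeta)+1}}M\Bigr)\le b[\eta]\Bigl(1+\frac{2c(\xi)}M\Bigr).
\]
This gives the second inequality in \eqref{block}. Since $c(\xi)\le HM$, it also gives the first:
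\[
\La w\Ra_{S_\eta}\La u\Ra_{S_\eta}^{p-1}\le CQ(1+2H)^{p-1}.
\]

\subsection{The size of $Y$}
The average of $f$ over $S_\eta$ is $r_\eta=(b[\eta]/a[\eta])^{1/p}$. Summation by parts shows that on $Z_\eta$ the function $Y$ is the constant
\[
Y(Z_\eta)=-\sum_{\zeta\in\cS_\xi,\ \zeta\preceq\eta}(s_\zeta-s_{\hat\zeta})\,r_\zeta .
\]
Since $a[\zeta]r_\zeta=a[\zeta]^{1/p'}b[\zeta]^{1/p}$, we have $|\sum_\eta a_\eta Y(Z_\eta)|=g(\xi)$. As $w(Z_\eta)\ge Qa_\eta$, Jensen's inequality shows that the sets $Z_\eta$ contribute at least $Qg(\xi)^p$ to $\int|Y|^pw$.

On the copy of the block of type $\eta$ we have $Y=(b_\eta/\e)Y_\eta+O(1)$. So the contribution of this copy tends to $b_\eta\int|Y_\eta|^pw_\eta$ as $\e\to0$. The definition of $\Gamma(\xi)$ now gives the last inequality in \eqref{block}.\qed

\section{A $T(1)$ theorem for sums of conditional expectations}\label{s:T1}
We prove Lemma \ref{l:T1} by the parallel stopping argument of \cite{Hy}. The coefficients $\beta_n$ have signs, which is why the testing condition contains a maximum.

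Let $Q=[w]_{A_p}$. We may work inside one atom of $\cD_1$. Treat the atoms of generations $1,\dots,N$ as vertices of a tree, distinguishing equal sets from different generations. Write $\beta_I$ for the value of $\beta_n$ on $I\in\cD_n$. For $f,g\ge0$ we must show that
\begin{equation}\label{form}
\Bigl|\sum_I\beta_I\La fu\Ra_I\La gw\Ra_I\nu(I)\Bigr|\le CBQ^{1/p}\|f\|_{L^p(u)}\|g\|_{L^{p'}(w)} .
\end{equation}

Put $f_I=\La fu\Ra_I/\La u\Ra_I$ and $g_I=\La gw\Ra_I/\La w\Ra_I$. The family $\cF$ contains the top atom, and the $\cF$-children of $F\in\cF$ are its maximal descendants $I$ with $f_I>2f_F$. Define $\cG$ in the same way from $g$. The $\cF$-children of $F$ carry at most half of $u(F)$, and similarly for $\cG$ and $w$. So Doob's inequality gives
\begin{equation}\label{carl}
\sum_{F\in\cF}f_F^p\,u(F)\le C\|f\|_{L^p(u)}^p,\qquad
\sum_{G\in\cG}g_G^{p'}w(G)\le C\|g\|_{L^{p'}(w)}^{p'} .
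\end{equation}

Let $\pi_\cF I$ and $\pi_\cG I$ be the nearest members of these families at or above $I$. For $F\in\cF$ put
\[
\cC_F=\{I:\pi_\cF I=F\},\qquad\cC_F'=\{I\in\cC_F:\pi_\cG I\in\cC_F\}.
\]
The terms of \eqref{form} with $I\in\cC'_F$ add up to $\int S_Fgw$, where
\[
S_F=\sum_{I\in\cC_F'}\beta_I\La fu\Ra_I\1_I .
\]

Let $x_n=\E_n(fu)$ on the atoms of $\cC_F$, and $x_n=0$ on the other descendants of $F$. This is a supermartingale, and $x_n^{p-1}\E_nw\le(2f_F)^{p-1}Q$. Along each branch $\cC'_F$ occupies consecutive generations, so $S_F$ is a difference of two partial sums of $\sum\beta_nx_n$. The $p$-testing condition with $h=fu$ yields
\begin{equation}\label{SF}
\|S_F\|_{L^p(w)}^p\le CB^pQ\,f_F^p\,u(F).
\end{equation}

The function $S_F$ is constant on each $\cF$-child $F'$ of $F$. If this constant is nonzero, then $\pi_\cG F'$ either equals $F'$ or belongs to $\cC_F$. Define $g^F$ to be $2g_{\pi_\cG F'}$ on such children, $0$ on the other children, and $g$ on the rest of $F$. Then
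\[
\Bigl|\int S_Fgw\Bigr|\le\int|S_F|\,g^Fw.
\]
Each $G\in\cG$ occurs in this definition for at most two atoms $F$. The sets obtained by removing from each $F$ its $\cF$-children are disjoint. Thus \eqref{carl} gives
\[
\sum_F\|g^F\|_{L^{p'}(w)}^{p'}\le C\|g\|_{L^{p'}(w)}^{p'}.
\]
Together with \eqref{SF}, \eqref{carl} and H\"older's inequality, this bounds the part of \eqref{form} over $\bigcup_F\cC_F'$.

For the remaining atoms, $\pi_\cF I$ lies strictly below $\pi_\cG I$. Group them by $G=\pi_\cG I$; each group again occupies consecutive generations along each branch. The same argument applies with $(f,u,p)$ and $(g,w,p')$ interchanged, because $[u]_{A_{p'}}^{1/p'}=Q^{1/p}$. This proves Lemma \ref{l:T1} and completes the proof of Theorem \ref{t:main}.\qed

\section{Examples and proofs of the corollaries}
By duality we again assume $p=q\le2$. Theorem \ref{t:main} shows that $\Phi_p(\Sigma,2Q)\le C\Phi_p(\Sigma,Q)$. So Lemma \ref{l:build} and \eqref{sud} give lower bounds for $\Phi_p(\Sigma,Q)$ itself.

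\subsection{Proof of Corollary \ref{c:time}}
Given $\mu$, put $t_n=\mu(\{1,\dots,n\})$. For fixed $m$, let $n_j$ and $\lambda_j$ be the times and sizes of the records. Set
\[
d_j=t_{n_j}-t_m,\qquad P_m=\sum_j\lambda_j^{p'}d_j^{1-p'}.
\]
The increments of a clock of length $L>0$, divided by $L$ and completed to total mass $1$, give a measure $\mu$ with $P_m\le L^{p'-1}$ for all $m$.

Conversely, given $\mu$, take $\ell_j=\frac12\min_{i\ge j}d_i\lambda_j/\lambda_i$. Then $\sum_{j\le i}\ell_j\le d_i$, and
\[
\sum_j\lambda_j^{p'}\ell_j^{1-p'}\le C\sum_i\sum_{j\le i}\lambda_j\lambda_i^{p'-1}d_i^{1-p'}\le CP_m .
\]
By \eqref{scale}, $\gamma_p(\{\alpha\},\delta)\asymp\inf_\mu\max_mP_m^{1/p'}$.

Let $\mathcal I_m(\delta)$ be the integral in the corollary. If $\lambda\ge\delta$ and $n_j$ is the last record time in $U_m(\lambda)$, then $\lambda<2\lambda_j$ and $\mu(U_m(\lambda))\ge d_j$. So $\mathcal I_m(\delta)\le CP_m$. On the disjoint intervals $\lambda_j/2<\lambda<\lambda_j$ we have $\mu(U_m(\lambda))\le d_j$. So $P_m\le C\mathcal I_m(\delta/2)$. The corollary follows from \eqref{main}.\qed

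\subsection{A branching example}
Let $k\ge0$ be an integer with $2^{kp}\le M$, let $0<y_0\le\dots\le y_k$, and put $m_j=2^{(k-j)p}$. We construct a set $\Sigma$ with
\begin{equation}\label{example}
\Phi_p(\Sigma,Q)\ge cQ^{1/p}\sum_{j=0}^k2^{k-j}y_j .
\end{equation}
Each sequence in $\Sigma$ will consist of zeros and, for each $j$, at most $4m_j$ terms $y_j$.

A \emph{round} starts at a state $\xi$ with $s_\xi=0$, the first one at $o$. Let $\cS_\xi=\{\eta_0,\dots,\eta_k\}$, where $\eta_j$ is $\xi$ followed by $y_0,\dots,y_j$. Take $a[\eta_j]=1$ and $b[\eta_j]=2^{-jp}$. With $y_{-1}=0$,
\[
g(\xi)=\sum_j2^{-j}(y_j-y_{j-1})\ge\frac12\sum_j2^{-j}y_j .
\]
From $\eta_j$ the only move appends a zero, and this ends the round.

Play $\lfloor2^{kp}\rfloor$ rounds, but stop after any round in which, for some $j$, the number of rounds that have reached $y_j$ exceeds $3m_j$. Let $\Sigma$ consist of the terminal states, padded with zeros to a common length. Then $y_j$ is used at most $3m_j+1\le4m_j$ times, and
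\[
c(o)\le2^{kp}+4\sum_j2^jm_j\le CM.
\]

Choose the moves at random according to $b$. Without the stopping rule, the number of rounds reaching $y_j$ is binomial with mean at most $m_j$. By Chebyshev's inequality, an early stop has probability at most $\sum_j1/(4m_j)\le1/2$. So the expected number of rounds is at least $2^{kp}/4$. Since $\Gamma(o)$ is the expected sum of $g^p$ over the states visited, Lemma \ref{l:build} gives \eqref{example}.

\subsection{Proof of Corollary \ref{c:jump}}
Let $c_i(\xi)$ be the number of positive change times along $\xi$ for the threshold $2^i$. Then $c_i\le J_{2^i}$. If $\eta\in\cR(\xi)$ and $2^{i+1}<\lambda_\eta\le2^{i+2}$, then $c_i(\eta)>c_i(\xi)$. Different records on one branch correspond to different $i$.

For such $\eta$ put $\ell_\eta=2^iJ_{2^i}^{-1/p'}$, and let
\[
t=\sum_i2^iJ_{2^i}^{-1/p'}c_i,\qquad S=\sum_i2^iJ_{2^i}^{1/p},
\]
where the sums are over $2^i>\delta/4$ with $J_{2^i}\ne0$. Then $t\le S$, the first inequality in \eqref{clock} holds, and the second sum there is at most $4^{p'}S$. By \eqref{scale},
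\[
\gamma_p(\Sigma,\delta)\le4S\le8\int_{\delta/8}^\infty J_\lambda^{1/p}\,d\lambda.
\]
Letting $\delta/8$ decrease to $\inf\{\lambda:J_\lambda\le M\}$ in \eqref{main} proves the upper bound.

For the converse we may assume $\varphi\not\equiv0$. Let $k$ be maximal with $2^{kp}\le\min(M,\sup\varphi)$, and use the branching example with $y_j=\sup\{\lambda:\varphi(\lambda)\ge m_j\}$. Then
\[
\int_0^\infty\min(\varphi,M)^{1/p}\,d\lambda\le2\sum_j2^{k-j}y_j,
\]
so \eqref{example} is the required lower bound. A jump larger than $\lambda$ has an endpoint at a term larger than $\lambda$, and each term is an endpoint of at most two jumps. Hence
\[
J_\lambda\le8\sum_{j:\,y_j>\lambda}m_j\le16\varphi(\lambda).\qed
\]

\subsection{Proof of Corollary \ref{c:var}}
For $\Sigma_r^N$ we have $J_\lambda\le\lambda^{-r}$, and $J_\lambda=0$ for $\lambda\ge1$. If $r\ne p$, Corollary \ref{c:jump} gives the upper bound. The lower bound follows from \eqref{sud}. For $r<p$ we apply it to the one-term sequence $(1)$. For $r>p$ we apply it to the sequence $M^{-1/r},0,M^{-1/r},0,\dots$ of length $\lfloor M\rfloor$.

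Let $r=p$ and $\delta=1/M$. Let $t(\xi)\le1$ be the largest of the sums $\sum|\alpha_{n_i}-\alpha_{n_{i-1}}|^p$ with all indices at most $|\xi|$, where $\alpha$ extends $\xi$. Put $\ell_\eta=(\lambda_\eta/2)^p$.

The value at a record $\eta$ differs by at least $\lambda_\eta/2$ from the value at the preceding record, or at $\xi$ if $\eta$ is the first. So the first inequality in \eqref{clock} holds. Each term of the second sum equals $2^{p'}$, and there are at most $1+\log_2M$ terms. By \eqref{scale}, $\gamma_p\le C(\log eQ)^{1/p'}$, which gives the upper bound.

For the lower bound, take $k$ maximal with $2^{kp}\le M$, and use the branching example with
\[
y_j=2^{j-k}\bigl(8(k+1)\bigr)^{-1/p}.
\]
Its sequences are nonnegative, so every sum $\sum|\alpha_{n_i}-\alpha_{n_{i-1}}|^p$ is at most $2\sum_n\alpha_n^p\le8\sum_jm_jy_j^p=1$. Thus they belong to $\Sigma_p^N$, and \eqref{example} gives
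\[
\Phi_p(\Sigma_p^N,Q)\ge cQ^{1/p}(k+1)^{1/p'}\asymp Q^{1/p}(\log eQ)^{1/p'}.\qed
\]

\end{document}
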